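\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{bc}{Boundary Conditions}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title{Metaplectic Ice, One Row at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F68, Secondary: 11F70, 22E50, 82B23}
\keywords{Whittaker function, metaplectic group, Gelfand-Tsetlin pattern,
six-vertex model, transfer matrix}

\begin{abstract}
The spherical Whittaker function on an $n$-fold cover of $\GL(r+1)$ over a
nonarchimedean local field is the partition function of either of two
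six-vertex models, called Gamma ice and Delta ice, and the row transfer
matrices of the two models commute. We give a short, self-contained proof of
these theorems of Brubaker, Bump, Chinta, Friedberg and Gunnells. It rests on
one computation, which identifies integration over a row of the unipotent
group with a row of Gamma ice. Integrating by columns instead produces Delta
ice, and the commutativity then follows from the linear independence of the
partition functions. Neither the Yang-Baxter equation nor the combinatorics of
crystals is needed.
\end{abstract}

\maketitle

\section{Introduction}

Explicit formulas for spherical Whittaker functions are a basic tool in the
theory of automorphic forms. On a metaplectic cover of $\GL(r+1)$ such formulas
involve Gauss sums, and they supply the prime power coefficients of Weyl group
multiple Dirichlet series. Brubaker, Bump, Chinta, Friedberg and Gunnells
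recast two of these formulas in the language of statistical mechanics. Their
main theorem \cite[Theorem~4]{mice} says that each value of the Whittaker
function is the partition function both of Gamma ice and of Delta ice. Its
companion \cite[Theorem~5]{mice} says that a row of Gamma ice commutes with a
row of Delta ice. In this paper we derive both theorems directly from the
integral defining the Whittaker function.

The proof in \cite{mice} draws on two substantial results. The first expresses
the Whittaker function as a sum over Gelfand-Tsetlin patterns. It was obtained
from Eisenstein series by Brubaker, Bump and Friedberg \cite{eisenxtal}, and
locally by McNamara \cite{McNamara}, who cut the unipotent group into cells
indexed by a crystal and integrated over each cell. The second is the equality
of the Gamma and Delta sums, known as Statement~A. In the book \cite{book} it is
deduced from Statement~B, which amounts to the commutativity of the two rows
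and is proved there by a long combinatorial argument. A much shorter proof of
Statement~B was given by Brubaker, Buciumas, Bump and Gray \cite{duality},
building on \cite{BBB}. It requires one to exhibit an $R$-matrix mixing the two
kinds of ice and to verify its Yang-Baxter equation. Gustafsson and Westerlund
\cite{GW} have streamlined and generalized that argument using colored paths.
The transfer matrices have also been realized on a quantum Fock space
\cite{vertex}.

We replace both results by a single recursion, which removes one variable of
integration at a time. Several ingredients are not new. Induction through
maximal parabolic subgroups is the method of \cite{eisenxtal,BF}, and repeated
use of the rank one Iwasawa decomposition is the basis of \cite{McNamara}. The
suggestion that Statement~A could be proved by evaluating the integral twice is
made in \cite[Section~3]{mice}, but not carried out there. Three observations
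make the present proof short. First, only one unit of the field has to be
passed from each variable to the next, so no cell decomposition is needed.
Second, the recursion uses only a few relations in the group, and a symmetry of
these relations makes a second evaluation unnecessary. Third, the usual
implication can be reversed: Statement~B follows from Statement~A in a few
lines.

Section~\ref{sec:ice} describes the states of a row of ice. In
Section~\ref{sec:integral} we evaluate the Whittaker integral, assuming only
the structure of the metaplectic group. Section~\ref{sec:main} introduces the
Boltzmann weights and deduces the main theorem, and Section~\ref{sec:transfer}
proves that the transfer matrices commute. Finally, Section~\ref{sec:formal},
which is not needed for the theorems of \cite{mice}, extends the two identities
between partition functions to formal Gauss sums like those of \cite{duality}.

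\section{Square Ice and Interleaving Rows}\label{sec:ice}

In this section we recall how states of ice correspond to patterns. The
correspondence is well known \cite{hkice,mice}; we include a proof because we
shall need to know the horizontal spins.

Call a finite sequence of integers \emph{strict} if it is strictly decreasing,
and write $|\ell|$ for the sum of the entries of $\ell$. For strict sequences
$\ell=(\ell_0,\dots,\ell_r)$ and $a=(a_1,\dots,a_r)$, write $a\prec\ell$ if
$\ell_{j-1}\geq a_j\geq\ell_j$ for all $j$. A \emph{pattern} $\fT$ with top row
$\ell$ is a chain $\ell=\ell^{(0)}\succ\ell^{(1)}\succ\dots\succ\ell^{(r)}$, in
other words a strict Gelfand-Tsetlin pattern. With $d_i=|\ell^{(i)}|$, put
\[ \wt(\fT)=(d_0-d_1,\ \dots,\ d_{r-1}-d_r,\ d_r). \]

A \emph{state} of a rectangular grid assigns a spin $+$ or $-$ to each edge, in
such a way that at each vertex the left and top edges together carry as many
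minus signs as the right and bottom edges. There are six types of vertex:
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
 & \mathrm{I} & \mathrm{II} & \mathrm{III} & \mathrm{IV} & \mathrm{V} & \mathrm{VI}\\
\hline
\text{left, right} & +,+ & -,- & +,+ & -,- & -,+ & +,-\\
\hline
\text{top, bottom} & +,+ & -,- & -,- & +,+ & +,- & -,+\\
\hline
\end{array}
\]
Columns are numbered $0,1,2,\dots$ starting from the right. We record a line of
vertical spins by the strict sequence of columns in which the spin is $-$.

\begin{bc}
Every row has spin $+$ at its left end and $-$ at its right end. Let
$\lambda=(\lambda_0\geq\dots\geq\lambda_r\geq0)$ and $\rho=(r,\dots,1,0)$. The
grid attached to $\lambda$ has $r+1$ rows and $\lambda_0+r+1$ columns. Its top
boundary is $\lambda+\rho$, and all spins on its bottom boundary are $+$.
\end{bc}

\begin{proposition}\label{prop:row}
A single row with top boundary $\ell=(\ell_0,\dots,\ell_r)$ and bottom boundary
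$a$ has a state if and only if $a\prec\ell$. The state is then unique, and its
horizontal minus signs are on the edges between columns $\ell_{j-1}$ and $a_j$
for $1\leq j\leq r$, and on the edges to the right of column $\ell_r$. Hence
the states of the grid attached to $\lambda$ correspond bijectively to the
patterns with top row $\lambda+\rho$.
\end{proposition}

For example, if $\ell=(4,2,0)$ and $a=(4,1)$, the horizontal spins are
$+,+,+,-,+,-$ from left to right, and the vertices have types III, I, VI, V, VI.

\begin{proof}
For a horizontal edge, let $D$ be the number of columns $\ell_i$ to its left
less the number of columns $a_i$ to its left. The rule at the vertices forces
this edge to carry $D$ minus signs. So there is at most one state, and there is
one exactly when $D\in\{0,1\}$ on every edge and $D=1$ on the last. This
condition says that $a\prec\ell$, and then $D=1$ precisely on the stated edges.
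\end{proof}

\section{The Whittaker Integral and Patterns}\label{sec:integral}

Let $F$ be a nonarchimedean local field with ring of integers $\oo$,
uniformizer $p$ and residue field of order $q$. As in \cite{mice}, assume that
$q\equiv1\bmod 2n$, and regard the $n$-th power Hilbert symbol $(\cdot,\cdot)$
as taking values in $\mu_n\subset\mathbb{C}^\times$. It is bimultiplicative and
skew-symmetric, and $(-1,y)=(y,y)=1$. Give $\oo$ volume $1$, and let $\psi_0$
be an additive character of $F$ with conductor $\oo$. The Gauss sums $g$ and
$h$ are defined by the first two cases of
\begin{equation}\label{gauss}
\int_{\oo^\times}(\eta,p)^b\,\psi_0(\eta p^m)\,d\eta=
\begin{cases} h(b)&\text{if } m\geq0,\\ g(b)&\text{if } m=-1,\\
0&\text{if } m\leq-2.\end{cases}
\end{equation}
The third case holds because $(\eta,p)$ depends only on $\eta$ modulo $p$.

For $a\prec\ell$ put $b_j=\sum_{i\geq j}(a_i-\ell_i)$ and
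$c_j=\sum_{i\leq j}(\ell_{i-1}-a_i)$, and define
\begin{equation}\label{gammadelta}
(\gamma_j,\delta_j)=
\begin{cases}
(1,\ g(c_j))&\text{if } a_j=\ell_j,\\
(h(b_j),\ h(c_j))&\text{if } \ell_j<a_j<\ell_{j-1},\\
(g(b_j),\ 1)&\text{if } a_j=\ell_{j-1}.
\end{cases}
\end{equation}
Let $\gamma(\ell,a)=\prod_j\gamma_j$ and $\delta(\ell,a)=\prod_j\delta_j$. For a
pattern $\fT$, let $G^\Gamma(\fT)$ and $G^\Delta(\fT)$ be the products of
$\gamma$ and of $\delta$, respectively, over its pairs of consecutive rows.

Let $\widetilde G$ be the central extension of $\GL(r+1,F)$ by $\mu_n$ used in
\cite{mice}, which is that of Kazhdan and Patterson with $c=0$. We index matrix
entries by $0,\dots,r$, and write $e_0,\dots,e_r$ for the standard basis of
$\ZZ^{r+1}$. The following facts are part of the construction of
$\widetilde G$; see \cite[Section~0.1]{kp}, \cite{BLS} and
\cite[Section~9]{Milnor}.
\begin{enumerate}
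\item[(a)] The cover splits over $\GL(r+1,\oo)$; let $K$ be the image of a
splitting. The elementary matrices $1+yE_{ij}$ have canonical lifts
$x_{ij}(y)$, which are additive in $y$ and lie in $K$ for $y\in\oo$. Those with
$i<j$ and those with $i>j$ generate copies $U$ and $U^-$ of the upper and lower
unitriangular groups. The Steinberg relations hold: for $i\neq l$,
\begin{equation}\label{R1}
[x_{ij}(y),x_{kl}(y')]=
\begin{cases}x_{il}(yy')&\text{if } j=k,\\ 1&\text{if } j\neq k.\end{cases}
\end{equation}
\item[(b)] There is a section $\bs$ over the diagonal torus such that
\[ \bs(d)\bs(d')=\prod_{i<j}(d_i,d_j')\cdot\bs(dd'),\qquad
\bs(d)x_{ij}(y)\bs(d)^{-1}=x_{ij}(yd_i/d_j). \]
\item[(c)] Put $w_{ij}(y)=x_{ij}(y)x_{ji}(-1/y)x_{ij}(y)$ and
$H_{ij}(y)=w_{ij}(y)w_{ij}(-1)$. Then $H_{ij}(y)=\bs(y^{e_i-e_j})$.
\end{enumerate}
For $j=i+1$, (c) is the normalization of $\bs$. The other cases follow since,
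with $(-1,y)=(y,y)=1$, both sides obey the rules $H_{ji}(y)=H_{ij}(y)^{-1}$ and
$H_{ij}(y)H_{jl}(y)=H_{il}(y)$. For $\mu\in\ZZ^{r+1}$ let
$\bt_\mu=\bs(\operatorname{diag}(p^{\mu_0},\dots,p^{\mu_r}))$. By (b),
\begin{equation}\label{R2}
\bt_\mu\bt_\nu=\bt_{\mu+\nu},\qquad
\bt_\mu x_{ij}(y)\bt_\mu^{-1}=x_{ij}(p^{\mu_i-\mu_j}y).
\end{equation}
The Hilbert symbol will enter our computation only through the next identity.

\begin{lemma}
For $i\neq j$, $\eta\in\oo^\times$ and $k\geq0$,
\begin{equation}\label{R3}
x_{ij}(\eta p^{-k})K=(\eta,p)^k\,x_{ji}(\eta^{-1}p^k)\,\bt_{k(e_j-e_i)}K.
\end{equation}
\end{lemma}

\begin{proof}
Let $y=-\eta^{-1}p^k\in\oo$. By the definitions in (c),
\[ x_{ij}(\eta p^{-k})=x_{ji}(-y)\,H_{ji}(y)\,w_{ji}(-1)^{-1}x_{ji}(-y), \]
and the last two factors lie in $K$. By (b) and (c) we have
$H_{ji}(y')H_{ji}(y'')=(y'',y')H_{ji}(y'y'')$. Hence
$H_{ji}(y)=(\eta,p)^kH_{ji}(p^k)H_{ji}(-\eta^{-1})$. Here
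$H_{ji}(p^k)=\bt_{k(e_j-e_i)}$, and $H_{ji}(-\eta^{-1})\in K$ by (a).
\end{proof}

Let $\phi:\widetilde G\to\mathbb{C}$ be left $U^-$-invariant, right
$K$-invariant and \emph{genuine}, meaning that $\phi(\zeta\xi)=\zeta\phi(\xi)$
for $\zeta\in\mu_n$. With $\psi(u)=\psi_0(\sum_iu_{i,i+1})$, define
\begin{equation}\label{whit}
W(\xi)=\int_U\phi(u\xi)\,\psi(u)\,du,
\end{equation}
where $U\cap K$ has volume $1$. The Whittaker function of \cite{mice} is the
case $\phi(\xi)=L(f(w_0\xi))$. Here $f$ is the spherical vector of an
unramified principal series, $w_0\in K$ represents the long Weyl element, and
$L$ is any linear functional on the inducing space. We assume that
\eqref{whit} converges absolutely for every $\xi$. By Fubini's theorem and
right $K$-invariance, so do the integrals over subgroups of $U$ that occur
below.

Put $\langle\mu\rangle=\frac12\sum_{i<j}(\mu_i-\mu_j)$, and record the values of
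$\phi$ on the torus by
\[ \Phi(\mu+\rho)=q^{-\langle\mu\rangle}\phi(\bt_\mu). \]
We also write $w_0\nu$ for the reversal of a sequence $\nu$.

\begin{theorem}\label{thm:patterns}
For integers $\lambda_0\geq\dots\geq\lambda_r$,
\[ q^{\langle\lambda\rangle}W(\bt_\lambda)
=\sum_{\fT}G^\Gamma(\fT)\,\Phi(\wt(\fT))
=\sum_{\fT}G^\Delta(\fT)\,\Phi(w_0\wt(\fT)), \]
where $\fT$ runs over the patterns with top row $\lambda+\rho$.
\end{theorem}

To prove this we integrate over $U$ by rows. For $0\leq s\leq r$ let $U_s$ be
generated by the $x_{il}(y)$ with $s\leq i<l$, and put
\begin{gather*}
\phi_s(\xi)=\int_{U_s}\phi(u\xi)\psi(u)\,du,\qquad
\kappa_s(\mu)=\sum_{s\leq i<l}(\mu_i-\mu_l)-\langle\mu\rangle,\\
\Phi_s(\mu+\rho)=q^{\kappa_s(\mu)}\phi_s(\bt_\mu).
\end{gather*}
Thus $\Phi_0(\lambda+\rho)=q^{\langle\lambda\rangle}W(\bt_\lambda)$ and
$\Phi_r=\Phi$.

\begin{proposition}\label{prop:step}
Let $0\leq s<r$, let $\nu\in\ZZ^s$, and let $\ell=(\ell_s,\dots,\ell_r)$ be
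strict. Then
\[ \Phi_s(\nu,\ell)=\sum_{a\prec\ell}\gamma(\ell,a)\,
\Phi_{s+1}(\nu,\,|\ell|-|a|,\,a). \]
\end{proposition}

\begin{proof}
Write $(\nu,\ell)=\lambda+\rho$, so that $\lambda_s\geq\dots\geq\lambda_r$. The
function $\phi_{s+1}$ is genuine and right $K$-invariant, and it transforms by
$\psi^{-1}$ under $U_{s+1}$ on the left. It is left invariant under the
$x_{js}(y)$ with $j>s$, since these generate a subgroup of $U^-$ normalized by
$U_{s+1}$. For $s<j\leq r+1$ put
\[ N_j=x_{sr}(y_r)\cdots x_{sj}(y_j),\qquad
m_j(\mu)=\kappa_{s+1}(\mu)+\sum_{l\geq j}(\mu_s-\mu_l), \]
and for $\omega\in F$ put
\[ I_j(\mu,\omega)=q^{m_j(\mu)}\int\phi_{s+1}(N_j\bt_\mu)\,
\psi_0(\omega p^{-\mu_s}y_j)\,dy_j\cdots dy_r. \]
We take $y_{r+1}=0$, so $I_{r+1}(\mu,\omega)=\Phi_{s+1}(\mu+\rho)$. By Fubini's
theorem, the quantity to be computed is $I_{s+1}(\lambda,p^{\lambda_s})$.

\emph{Removing one variable.} Let $s<j\leq r$. By \eqref{R1},
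\[ N_{j+1}\,x_{js}(y)=x_{js}(y)\prod_{l>j}x_{jl}(-yy_l)\cdot N_{j+1}, \]
and therefore
\begin{equation}\label{pass}
\phi_{s+1}(N_{j+1}x_{js}(y)\xi)=\psi_0(yy_{j+1})\,\phi_{s+1}(N_{j+1}\xi).
\end{equation}
Substitute $y_j=p^{\mu_s-\mu_j}t$ in $I_j$, so that
$x_{sj}(y_j)\bt_\mu=\bt_\mu x_{sj}(t)$. If $t=\eta p^{-k}$ with
$\eta\in\oo^\times$ and $k\geq1$, then \eqref{R2} and \eqref{R3} give
\begin{equation}\label{iwasawa}
\bt_\mu x_{sj}(t)K=(\eta,p)^k\,x_{js}(\eta^{-1}p^{\mu_j-\mu'_s})\,\bt_{\mu'}K,
\qquad \mu'=\mu+k(e_j-e_s).
\end{equation}
If $t\in\oo$, then \eqref{iwasawa} holds with $k=0$ and with \emph{any} unit
$\eta$, because both sides equal $\bt_\mu K$.

The Jacobian of the substitution turns $q^{m_j(\mu)}$ into $q^{m_{j+1}(\mu)}$.
On the set $t\in p^{-k}\oo^\times$, the further factor in $dt=q^k\,d\eta$ turns
this into $q^{m_{j+1}(\mu')}$, since $m_{j+1}$ is linear and
\[ m_{j+1}(e_j-e_s)=(r-j)-(j-s-1)+(j-s)-(r-j)=1. \]
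So \eqref{pass} and \eqref{iwasawa} show that, for any unit $\epsilon$,
\begin{multline}\label{recursion}
I_j(\mu,\omega)=I_{j+1}(\mu,\epsilon^{-1}p^{\mu_j})
\int_{\oo}\psi_0(\omega p^{-\mu_j}t)\,dt\\
+\sum_{k\geq1}\int_{\oo^\times}(\eta,p)^k\,\psi_0(\omega\eta p^{-\mu_j-k})\,
I_{j+1}\bigl(\mu+k(e_j-e_s),\,\eta^{-1}p^{\mu_j}\bigr)\,d\eta.
\end{multline}

\emph{Solving the recursion.} We claim that if $\mu_i=\lambda_i$ for all
$i\geq j$, then for every unit $\epsilon$,
\begin{equation}\label{claim}
I_j(\mu,\epsilon^{-1}p^{\lambda_{j-1}})=\sum_{k_j,\dots,k_r}
(\epsilon,p)^{b_j}\,\gamma_j\cdots\gamma_r\,
\Phi_{s+1}\Bigl(\mu+\rho+\sum_{i\geq j}k_i(e_i-e_s)\Bigr).
\end{equation}
Here $0\leq k_i\leq\ell_{i-1}-\ell_i$ and $b_i=k_i+\dots+k_r$, and $\gamma_i$ is
given by \eqref{gammadelta} with $a_i=\ell_i+k_i$, whether or not $a$ is strict.
The claim is trivial for $j=r+1$. Assume it for $j+1$, and insert it in
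\eqref{recursion} with $\omega=\epsilon^{-1}p^{\lambda_{j-1}}$ and the same
$\epsilon$. The integral over $\oo$ is $1$ because
$\lambda_{j-1}\geq\lambda_j$. So the first term gives the part of \eqref{claim}
with $k_j=0$, where $b_j=b_{j+1}$ and $\gamma_j=1$. In the term with
$k=k_j\geq1$, the integral over $\eta$ is
\[ \int_{\oo^\times}(\eta,p)^{k_j+b_{j+1}}
\psi_0(\epsilon^{-1}\eta p^{\lambda_{j-1}-\lambda_j-k_j})\,d\eta
=(\epsilon,p)^{b_j}\int_{\oo^\times}(\eta,p)^{b_j}
\psi_0(\eta p^{\ell_{j-1}-a_j-1})\,d\eta. \]
By \eqref{gauss} this is $(\epsilon,p)^{b_j}\gamma_j$ if $a_j\leq\ell_{j-1}$,
and $0$ otherwise. The claim follows.

Now take $j=s+1$, $\mu=\lambda$ and $\epsilon=1$ in \eqref{claim}. This is the
asserted formula, except for additional terms in which $a_i=a_{i+1}$ for some
$i>s$. Such a term is a multiple of a value $\phi_{s+1}(\bt_\mu)$ with
$\mu_i-\mu_{i+1}=-1$. That value is zero, since for all $y\in\oo$,
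\[ \phi_{s+1}(\bt_\mu)=\phi_{s+1}(\bt_\mu x_{i,i+1}(y))
=\psi_0(-y/p)\,\phi_{s+1}(\bt_\mu).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Applying Proposition~\ref{prop:step} for $s=0,\dots,r-1$ gives the first
formula. Its proof used only the properties of the $x_{ij}$ in (a) and the
relations \eqref{R2} and \eqref{R3}. All of these remain true if we replace
\[ x_{ij}(y)\ \text{ by }\ x_{r-j,\,r-i}(-y),\qquad
\bt_\mu\ \text{ by }\ \bt_{\mu^*},\quad\text{where }\mu^*=-w_0\mu. \]
Indeed, \eqref{R1} and \eqref{R2} are immediate, and \eqref{R3} becomes the same
identity for the pair $(r-j,r-i)$ and the unit $-\eta$. The groups $U$ and $U^-$
are unchanged, though the rows of $U$ are replaced by its columns. If we also
replace $\psi_0(y)$ by $\psi_0(-y)$, then $\psi$ and $W$ are unchanged. So are
$g$ and $h$, because $(-1,p)=1$.

We may therefore apply the first formula to the new elements, with $\lambda^*$
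in place of $\lambda$. For a sequence $\nu$ of any length, let $\nu^\vee$ be
obtained by reversing $\nu$ and subtracting each entry from $r$. Since
$\mu^*+\rho=(\mu+\rho)^\vee$ and $\langle\mu^*\rangle=\langle\mu\rangle$, we get
\[ q^{\langle\lambda\rangle}W(\bt_\lambda)
=\sum_{\fT'}G^\Gamma(\fT')\,\Phi(\wt(\fT')^\vee), \]
summed over the patterns with top row $(\lambda+\rho)^\vee$. Each $\fT'$ arises
by applying $\vee$ to the rows of a unique pattern $\fT$ with top row
$\lambda+\rho$, and then $\wt(\fT')^\vee=w_0\wt(\fT)$. The operation $\vee$
carries the sums $c_j$ to the sums $b_j$ in reverse order, and it exchanges the
first and last cases of \eqref{gammadelta}. Hence
$G^\Gamma(\fT')=G^\Delta(\fT)$, which gives the second formula.
\end{proof}

\section{Whittaker Functions as Partition Functions}\label{sec:main}

We now translate Theorem~\ref{thm:patterns} into the language of ice. The
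Boltzmann weights of \cite{mice}, for a row with spectral parameter $z$, are as
follows.
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
 & \mathrm{I} & \mathrm{II} & \mathrm{III} & \mathrm{IV} & \mathrm{V} & \mathrm{VI}\\
\hline
\text{Gamma ice} & 1 & z & g(b) & z & h(b)z & 1\\
\hline
\text{Delta ice} & 1 & g(c)z & 1 & z & h(c)z & 1\\
\hline
\end{array}
\]
The \emph{charges} $b$ and $c$ count horizontal edges in the row of the vertex:
$b$ is the number with spin $+$ to its right, and $c$ is the number with spin
$-$ to its left. The weight of a state is the product of the weights of its
vertices, and the partition function $Z$ is the sum of the weights of all
states. Let $\Gamma_z(\ell,a)$ and $\Delta_z(\ell,a)$ be the partition functions
of a single row with top boundary $\ell$ and bottom boundary $a$. They vanish
unless $a\prec\ell$.

\begin{proposition}\label{prop:weights}
If $a\prec\ell$, then
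\[ \Gamma_z(\ell,a)=z^{|\ell|-|a|}\gamma(\ell,a),\qquad
\Delta_z(\ell,a)=z^{|\ell|-|a|}\delta(\ell,a). \]
\end{proposition}

For instance, the row in the example of Section~\ref{sec:ice} has weight
$g(3)h(1)z$ in Gamma ice and $h(1)z$ in Delta ice.

\begin{proof}
We use the description of the state in Proposition~\ref{prop:row}. The factor
$z$ occurs at the vertices whose left spin is $-$, and there are
$\sum_j(\ell_{j-1}-a_j)+\ell_r=|\ell|-|a|$ of these. Gauss sums occur only at
vertices whose bottom spin is $-$, that is, in the columns $a_j$. In the three
cases of \eqref{gammadelta}, the vertex in column $a_j$ has type II, V and III
respectively. The $+$ edges to its right are those between $a_i$ and $\ell_i$
for $i\geq j$, so $b=b_j$. The $-$ edges to its left are those between
$\ell_{i-1}$ and $a_i$ for $i\leq j$, so $c=c_j$.
\end{proof}

Let $\fS^\Gamma$ be the grid attached to $\lambda$, filled with Gamma ice, with
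spectral parameters $z_{r+1},\dots,z_1$ from top to bottom. Let $\fS^\Delta$ be
the same grid filled with Delta ice, with parameters $z_1,\dots,z_{r+1}$ from
top to bottom.

To obtain the complex valued spherical Whittaker function with Langlands
parameters $z_1,\dots,z_{r+1}$, one makes the usual choice of the functional $L$
(see \cite[Section~5]{McNamara}). This amounts to taking
\begin{equation}\label{spherical}
\phi(\zeta u\bt_\mu K)=\zeta\,q^{\langle\mu\rangle}
z_{r+1}^{\mu_0}z_r^{\mu_1}\cdots z_1^{\mu_r}
\qquad(\zeta\in\mu_n,\ u\in U^-).
\end{equation}
This function is well defined by the Iwasawa decomposition, since
$U^-\cap\mu_nK\subset K$ by (a). Its absolute value descends to $\GL(r+1,F)$.
So \eqref{whit} converges absolutely for $0<|z_1|<\dots<|z_{r+1}|$, by the
convergence of the standard intertwining integral \cite{Casselman}. For other
parameters $W$ is defined by analytic continuation. We can now prove
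\cite[Theorem~4]{mice}, with the normalizing factor made explicit.

\begin{theorem}\label{thm:main}
For every $n\geq1$ and every $\lambda=(\lambda_0\geq\dots\geq\lambda_r\geq0)$,
\[ z_2z_3^2\cdots z_{r+1}^r\;q^{\langle\lambda\rangle}\,W(\bt_\lambda)
=Z(\fS^\Gamma)=Z(\fS^\Delta). \]
\end{theorem}

\begin{proof}
By \eqref{spherical},
$z_2z_3^2\cdots z_{r+1}^r\,\Phi(\nu)=z_{r+1}^{\nu_0}\cdots z_1^{\nu_r}$. After
multiplication by $z_2z_3^2\cdots z_{r+1}^r$, the two sums in
Theorem~\ref{thm:patterns} therefore become $Z(\fS^\Gamma)$ and $Z(\fS^\Delta)$,
by Propositions~\ref{prop:row} and~\ref{prop:weights}. This proves the identity
in the open region of convergence. Both partition functions are polynomials, so
it holds everywhere.
\end{proof}

Comparing coefficients in the two partition functions gives Statement~A.

\section{Commuting Transfer Matrices}\label{sec:transfer}

Consider a grid with two rows, top boundary $\ell$ and bottom boundary $m$. Let
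$\fS^{\Gamma\Delta}$ have Gamma ice with parameter $z$ in the upper row and
Delta ice with parameter $z'$ in the lower. Let $\fS^{\Delta\Gamma}$ be obtained
by exchanging the two rows, together with their parameters. Summing over the
spins between the rows, we see that the partition functions are the $(\ell,m)$
entries of the matrix products $\Gamma_z\Delta_{z'}$ and $\Delta_{z'}\Gamma_z$.
The next result is \cite[Theorem~5]{mice}, and its coefficients give
Statement~B.

\begin{theorem}\label{thm:commute}
We have $\Gamma_z\Delta_{z'}=\Delta_{z'}\Gamma_z$. That is,
$Z(\fS^{\Gamma\Delta})=Z(\fS^{\Delta\Gamma})$ for all top and bottom boundaries.
\end{theorem}

\begin{proof}
For a strict sequence $\ell=(\ell_0,\dots,\ell_r)$ of nonnegative integers, let
$Z_\ell(z_1,\dots,z_{r+1})$ be the common value of $Z(\fS^\Gamma)$ and
$Z(\fS^\Delta)$ with top boundary $\ell$. Put $Z_\emptyset=1$. Removing the top
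row from each of the two systems gives
\begin{equation}\label{branch}
\begin{aligned}
Z_\ell(z_1,\dots,z_{r+1})
&=\sum_a\Gamma_{z_{r+1}}(\ell,a)\,Z_a(z_1,\dots,z_r)\\
&=\sum_a\Delta_{z_1}(\ell,a)\,Z_a(z_2,\dots,z_{r+1}).
\end{aligned}
\end{equation}
If $a\prec\ell$ then $|\ell|-|a|\leq\ell_0$. Equality holds only for
$a=(\ell_1,\dots,\ell_r)$, and then $\gamma(\ell,a)=1$. By induction, the first
line of \eqref{branch} shows that $Z_\ell$ has leading term
$z_{r+1}^{\ell_0}\cdots z_1^{\ell_r}$ in the lexicographic order with
$z_{r+1}>\dots>z_1$. So the $Z_\ell$ with $\ell$ of a given length are linearly
independent.

Now let $r\geq1$; otherwise neither two-row system has a state. Put $z_{r+1}=z$
and $z_1=z'$, and apply the two rules \eqref{branch} in either order. We obtain
\[ \sum_m(\Gamma_z\Delta_{z'})(\ell,m)\,Z_m(z_2,\dots,z_r)
=Z_\ell=\sum_m(\Delta_{z'}\Gamma_z)(\ell,m)\,Z_m(z_2,\dots,z_r). \]
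The matrix entries do not involve $z_2,\dots,z_r$, so they agree by linear
independence.
\end{proof}

The identity does not hold state by state. For example, if $\ell=(3,1,0)$ and
$m=(1)$, the coefficient of $z(z')^2$ reads
$g(2)h(2)+g(1)^2h(2)=h(1)^2g(2)$, with two states on one side and one on the
other. The proof above never has to identify such groups of states.

\section{Formal Gauss Sums}\label{sec:formal}

The Yang-Baxter proof in \cite{duality} does not require $g$ and $h$ to come
from a local field. It uses only that they are functions on $\ZZ/n\ZZ$
satisfying
\begin{equation}\label{formal}
g(0)=-v,\quad h(0)=1-v,\qquad g(b)g(-b)=v,\quad h(b)=0\quad(b\neq0)
\end{equation}
for a parameter $v$, which we take to be nonzero. The Gauss sums \eqref{gauss}
have these properties with $v=1/q$. We close by showing that the general case
follows from this one. The argument is an elementary form of the observation in
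\cite{BBB} that the Gauss sums enter through a Drinfeld twist.

\begin{proposition}
The identities $Z(\fS^\Gamma)=Z(\fS^\Delta)$ and
$\Gamma_z\Delta_{z'}=\Delta_{z'}\Gamma_z$ hold for all $g$ and $h$ satisfying
\eqref{formal}.
\end{proposition}

\begin{proof}
The proof of Theorem~\ref{thm:commute} deduces the second identity from the
first, so we treat the first. Two solutions $g,g'$ of \eqref{formal} with the
same $v$ have a ratio $\tau=g'/g$ with $\tau(0)=1$ and $\tau(b)\tau(-b)=1$. For a
sequence $\nu$, let $S(\nu)$ be the product of $\tau(\nu_i-\nu_j)$ over the
$i<j$ for which the least nonnegative residue of $\nu_i$ modulo $n$ exceeds that
of $\nu_j$. Replacing adjacent entries $(x,y)$ of $\nu$ by $(y,x)$ divides
$S(\nu)$ by $\tau(x-y)$.

Suppose that $\gamma(\ell,a)\neq0$. Then $n\mid b_j$ whenever
$a_j\neq\ell_{j-1}$. For $a_j>\ell_j$ this holds because $h(b_j)\neq0$. For
$a_j=\ell_j$ it follows by descending induction, since either $b_j=0$, or
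$b_j=b_{j+1}$ and $a_{j+1}\neq\ell_j$. Now pass from $\ell$ to $(|\ell|-|a|,a)$
by the moves
\[ (\ell_{j-1},\,a_j-b_j)\longmapsto(\ell_{j-1}-b_j,\,a_j),
\qquad j=r,\dots,1, \]
on adjacent entries. If $a_j=\ell_{j-1}$, the move is an interchange and divides
$S$ by $\tau(b_j)$. Otherwise it changes nothing modulo $n$. Doing this for each
row of a pattern with top row $\ell$, we find that replacing $g$ by $g'$
multiplies $G^\Gamma(\fT)$ by $S(\ell)/S(\wt(\fT))$. In the same way, the moves
$(a_j+c_j,\ell_j)\mapsto(a_j,\ell_j+c_j)$ for $j=1,\dots,r$ show that it
multiplies $G^\Delta(\fT)$ by $S(\ell)/S(w_0\wt(\fT))$. The coefficient of
$z_{r+1}^{\nu_0}\cdots z_1^{\nu_r}$ in either partition function is thus
multiplied by $S(\ell)/S(\nu)$.

For a given $v$, the identity for one $g$ therefore implies it for all. Take
$v=t^2$ and $g(b)=t$ for $b\neq0$. Both partition functions are then polynomials
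in $t$. By Theorem~\ref{thm:main} they agree at $t=q^{-1/2}$ for each of the
infinitely many prime powers $q\equiv1\bmod2n$, so they agree for all $t$.
\end{proof}

\end{document}
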